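\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1}:}

\begin{document}
\title{The range of modularity for abelian varieties over $\Q$ with one small bad prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the generalized Riemann hypothesis we list the abelian varieties over $\Q$ with good reduction outside $p$ whose level of ramification is at most $2$ for $p=2$, or less than $\frac76$, $\frac14$, $\frac16$ for $p=3,5,7$. All of them are modular. For $p=3,5,7$ modularity fails at the bound.
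\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns abelian varieties over $\Q$, of any dimension, that have good reduction outside a single prime $p$. By the theorem of Fontaine \cite{Fo} and Abrashkin \cite{Ab}, a non-zero such variety has bad reduction at $p$. The semi-stable case was studied in \cite{BK}, \cite{Sch05} and, recently, \cite{CG}. To go beyond it, Verhoek \cite{Ve} bounds the following invariant.

\begin{definition}
The \emph{level} at $p$ of a Galois representation or Galois extension is the least $u\ge0$ such that the upper ramification groups $I^t$ at $p$ act trivially for all $t>u$. For $A$ with good reduction outside $p$, we write $u(A)$ for the level at $p$ of $T_\ell(A)$, where $\ell\ne p$.
\end{definition}

This is an isogeny invariant and is independent of $\ell$. Call $A$ \emph{modular} if it is isogenous to a product of varieties $A_f$ attached to newforms of weight $2$. Writing GRH for the Riemann hypothesis for Dedekind zeta functions, the known results are these:
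\begin{itemize}
\item If $p\le5$ and $u(A)=0$, then $A=0$ (Schoof \cite{Sch05}).
\item If $p=2$ and $u(A)\le\frac32$, then under GRH $A$ is isogenous to a power of $J_0(32)$ \cite{Ve}.
\item If $p=3$ and $u(A)\le\frac12$, then $A$ is isogenous to a power of $J_0(27)$ \cite{Ve}.
\item If $p=7$ and $u(A)=0$, then under GRH $A$ is isogenous to a product of copies of $J_0(49)$ and of the surface $49B$ \cite{Ve}.
\end{itemize}
Booker and Sutherland \cite[Theorem 1.2]{BS} give related lists of abelian surfaces of small prime power conductor, assuming that the surfaces are automorphic.

We enlarge the range at each of the four primes. The varieties in the next theorem are named after their newforms; see Section \ref{sec:forms}.

\begin{theorem}\label{main}
Assume GRH. Let $A$ be an abelian variety over $\Q$ with good reduction outside $p$.
\begin{itemize}
\item If $p=2$ and $u(A)\le2$, then $A$ is isogenous to a product of copies of $J_0(32)$, $64A$ and $64B$.
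\item If $p=3$ and $u(A)<\frac76$, then $A$ is isogenous to a product of copies of $J_0(27)$, $81A$, $81B$ and $81C$.
\item If $p=5$ and $u(A)<\frac14$, then $A=0$.
\item If $p=7$ and $u(A)<\frac16$, then $A$ is isogenous to a product of copies of $J_0(49)$ and $49B$.
\end{itemize}
\end{theorem}

For the three odd primes this is the whole range in which modularity holds:

\begin{theorem}\label{sharp}
For $p=3,5,7$ there is a non-modular abelian variety over $\Q$ with good reduction outside $p$ and of level $\frac76$, $\frac14$, $\frac16$ respectively. For $p=2$ there is one of level at most $\frac94$.
\end{theorem}

We do not decide what happens for $p=2$ and $2<u(A)<\frac94$. The exact ranges for the conclusions of \cite{Ve} do follow, as does a statement on conductors:

\begin{corollary}\label{cor1}
Assume GRH. If $p=2$ and $u(A)<2$, then $A$ is isogenous to a power of $J_0(32)$. If $p=3$ and $u(A)<1$, then $A$ is isogenous to a power of $J_0(27)$. Neither inequality can be weakened.
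\end{corollary}

\begin{corollary}\label{cor2}
Assume GRH. A non-zero abelian variety over $\Q$ whose conductor divides $64$ or $81$ is isogenous to $J_0(32)$, $64A$ or $J_0(27)$.
\end{corollary}

GRH enters only through Lemma \ref{odl} and through the result of \cite{Ve} for $p=7$. A proof of it has been announced, see \cite{ERH}. We have not checked that proof and keep the hypothesis in our statements.

As in the work of Fontaine, Schoof and Verhoek, we first determine a number field containing all relevant $\ell$-torsion points. Discriminant bounds now allow degrees of more than $10^{10}$. The main additional input is that a ramification break with large denominator forces a large inertia group. Excluding simple Galois groups by local estimates goes back to Tate; see also Jones \cite{Jo}. In the second step we bound the rank of the order generated by Galois in $\End(T_\ell(A))$, a device taken from Faltings \cite{Fa}. For $p=2,3$ the proofs are independent of the main theorem of \cite{Ve}. For $p=5,7$ we reduce to the tame results quoted above.

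\section{Number fields and level of ramification}

\subsection{Ramification groups}

We use the conventions of \cite{Se}, including the Herbrand functions $\varphi,\psi$ and the unit groups $U^j$. A \emph{break} is a positive jump of the upper filtration. The break of a character is the last break of the extension it defines. The group $I^t$ of a compositum embeds in the product of the groups $I^t$ of the factors.

\begin{lemma}\label{loc}
Consider a finite Galois extension of a $p$-adic field $K$, with wild inertia group $P\ne1$ and last break $u$. Let $e_K$ be the absolute ramification index of $K$.
\begin{enumerate}
\item[(a)] The group $I^u$ is central in $P$ and embeds equivariantly in $\mathfrak m^i/\mathfrak m^{i+1}$, where $i=\psi(u)$ and $\mathfrak m$ is the maximal ideal of the extension.
\item[(b)] Let $p^am$ with $p\nmid m$ be the denominator of $u$, and let $r$ be the order of $p$ modulo $m$. A generator of tame inertia acts on $I^u$ as a primitive $m$-th root of unity. Thus $I^u$ is an $\F_{p^r}$-vector space. Moreover $\#P\ge p^{2a+r}$.
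\item[(c)] The breaks of an abelian extension are integers. Those of an elementary abelian $p$-extension are prime to $p$, except possibly for $pe_K/(p-1)$, where the group has order $p$. Hence for $K=\Q_p$ the first break of any Galois extension equals $p/(p-1)$ or has numerator and denominator prime to $p$.
\item[(d)] Let $\lambda$ be a character of $K^*$. If $\lambda^p$ has break $b$, then $\lambda$ has break at least $\min(pb,b+e_K)$. If $s$ is an automorphism of $K$ in the $c$-th lower ramification group and $\lambda^{s-1}$ has break $b$, then $\lambda$ has break at least $b+c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) are standard \cite[IV, V, XV]{Se}. Part (d) follows from $(U^b)^p\subset U^{\min(pb,b+e_K)}$ and $(U^b)^{s-1}\subset U^{b+c}$.

For (b), let $\tau$ generate a complement of $P$ in the inertia group, of order $n$. It acts on $\mathfrak m^j/\mathfrak m^{j+1}$ by $\zeta_n^j$. Let $i(\sigma)$ be the index of the last lower ramification group containing $\sigma$. Then
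$$n\cdot\#P\cdot u=i+\sum_{1\ne\sigma\in P}i(\sigma).$$
The centralizer of $\sigma$ in $\langle\tau\rangle$ has order dividing $i(\sigma)$, so each $\tau$-orbit contributes a multiple of $n$ to the sum. Hence $i/n$ has denominator $m$. Finally, an irreducible representation of $P$ that is non-trivial on $I^u$ has degree divisible by $p^a$, because its Swan conductor is an integer. So $[P:I^u]\ge p^{2a}$.
\end{proof}

We also recall the breaks of Kummer extensions when $\zeta_p\in K$. The $p$-th root of a uniformizer gives the break $pe_K/(p-1)$. That of an element of $U^j\setminus U^{j+1}$, with $p\nmid j$ and $j<pe_K/(p-1)$, gives $pe_K/(p-1)-j$.

\subsection{Discriminants}

Let $\delta_L$ be the root discriminant of a Galois number field $L$. If $L$ has ramification index $e$ and level at most $u$ at a prime $q$, then
\begin{equation}\label{disc}
v_q(\delta_L)=1+u-\frac1e-\int_0^u\frac{dt}{\#I^t}.
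\end{equation}
All estimates for $\delta$ below come from this formula, and all resulting degree bounds come from the next lemma.

\begin{lemma}\label{odl}
Assume GRH. The root discriminant $\delta$ of a number field bounds its degree $n$ as follows.
$$\begin{array}{c|ccccccc}
\delta\le&31.9&32.5&34.2&34.7&35.72&36.1&38.33\\
n<&2740&3460&7610&9900&18000&22800&144000\\ \hline
X&15&15&17&17&18&19&22
\end{array}$$
$$\begin{array}{c|cccccc}
\delta\le&38.73&39.11&41.3&41.57&42.63&43.24\\
n<&216000&333000&1.42\cdot10^7&2.85\cdot10^7&1.45\cdot10^9&7.3\cdot10^{10}\\ \hline
X&23&24&32&33&41&49
\end{array}$$
\end{lemma}

\begin{proof}
We use Odlyzko's function $g(t)=(1-|t|)\cos\pi t+\pi^{-1}\sin\pi|t|$, extended by zero outside $[-1,1]$. Both $g$ and its Fourier transform are non-negative. The explicit formula \cite{Od} gives $\log\delta\ge\log(8\pi e^\gamma)-\alpha-\beta/n$ for every $X>0$, where
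$$\alpha=\int_0^\infty\frac{1-g(x/X)}{2\sinh(x/2)}\,dx,\qquad\beta=4\int_0^\infty g(x/X)\cosh(x/2)\,dx.$$
We have $\int_0^1g(t)e^{-zt}dt=z/(z^2+\pi^2)+2\pi^2(1+e^{-z})/(z^2+\pi^2)^2$. Expand $1/(2\sinh(x/2))$ as $\sum_{j\ge0}e^{-(j+1/2)x}$. The terms $j\ge1$ contribute at most $\pi^2(7\zeta(3)-8)/X^2$ to $\alpha$. With $Y=X^2+4\pi^2$ we get
$$\alpha\le\frac{8\pi^2}{Y}-\frac{32\pi^2X}{Y^2}+\frac{4.1}{X^2},\qquad\beta=\frac{256\pi^2X\cosh^2(X/4)}{Y^2}.$$
Now substitute the values of $X$ in the table.
\end{proof}

\subsection{Minimal extensions}\label{sec:min}

Put $k=\Q(\sqrt{-3},\sqrt[3]2)$ and $M=\Q(i,\sqrt[4]{-3})$. The field $M$ is dihedral of degree $8$, has level $1$ at $2$, and has $e=4$ at $3$. We use the known fact that $k$, the fields $\Q(\zeta_n)$ for $n=3,9,12,24$, and the cubic fields of Lemma \ref{cubic} have class number one.

\begin{lemma}\label{totram}
Let $(K,q)$ be $(\Q(\zeta_3),2)$, $(\Q(\zeta_9),2)$, $(k,2)$ or $(\Q(\zeta_{12}),3)$. A Galois $q$-extension of $K$ unramified outside $6$ is totally ramified at the unique prime over $q$.
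\end{lemma}

\begin{proof}
Otherwise the inertia group lies in a normal subgroup of index $q$. This gives a cyclic extension of conductor dividing the prime over $6/q$. But the roots of unity of $K$ generate the multiplicative group of the residue field there.
\end{proof}

\begin{lemma}\label{cubic}
For $d=108,324,216$, let $W_d$ be the $2$-dimensional $\F_2$-representation attached to the cubic field $\Q(\theta)$ of discriminant $-d$, where $\theta^3=2$, $\theta^3=3\theta+4$, $\theta^3=2-3\theta$ respectively. Consider the fields cut out by non-zero classes in $H^1(\Q,W_d)$ unramified outside $6$. For $d=108$ there is exactly one, an $S_4$-field of level $\frac53$ at $2$. For $d=324$ they have level at least $2$ at $2$, and for $d=216$ at least $\frac52$.
\end{lemma}

\begin{proof}
By Shapiro's lemma the classes correspond to the $\{2,3\}$-units of $\Q(\theta)$ of square norm, modulo squares. These spaces have dimensions $1,2,2$. They contain respectively
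$$3(1+\theta);\qquad 3(\theta-1)/(\theta+1),\ \ 2(\theta+1);\qquad 2\theta,\ \ 2(1-\theta).$$
The completions at the ramified prime over $2$ are $\Q_2(\sqrt[3]2)$, $\Q_2(i)$, $\Q_2(\sqrt{-6})$, with uniformizers $\theta$, $\theta+1$, $1-\theta$. Up to local squares, the first element of each list lies in $U^1\setminus U^2$ and the second is a uniformizer. So the lists are bases, and the smallest breaks are $5,3,3$. Now apply $\varphi$.
\end{proof}

Let $F\subsetneq L$ be Galois over $\Q$, with $L$ minimal. Put $G=\Gal(F/\Q)$ and $N=\Gal(L/F)$. Then $N$ is an irreducible $\F_q[G]$-module for a prime $q$, or a power of a non-abelian simple group.

In the first case we say that $L$ \emph{descends} to a Galois subfield $F_1\subset F$ if $L=L_1F$ for a Galois number field $L_1\supset F_1$ with $[L_1:F_1]=\#N$.

\begin{lemma}\label{desc}
Let $O$ be a normal subgroup of $G$ of order prime to $q$. If $O$ acts trivially on $N$, then $L$ descends to $F^O$. Otherwise $L$ is cut out over $F$ by a class in $H^1(\Q,N)$, and it descends to every $F_1$ over which $N$ is a trivial module.
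\end{lemma}

\begin{proof}
In the first case the preimage of $O$ is $N\times O$, in which $O$ is characteristic. In the second case $N^O=0$, so $H^2(G,N)=0$ and $\Gal(L/\Q)=N\rtimes G$.
\end{proof}

If $N$ is non-abelian, let $\Lb$ be the fixed field of its centralizer. Then $L=\Lb F$ and $N\subset\Gal(\Lb/\Q)\subset\Aut(N)$, and $\Gal(\Lb/\Q)/N$ is a quotient of $G$. For every solvable Galois number field $F_1$ we have $[\Lb F_1:\Q]\ge\#N\cdot[F_1:\Q]$. Notation and facts about small simple groups are taken from \cite{At}.

\section{Abelian varieties}

A Galois module of $\ell$-power order is \emph{flat} if it is locally at $\ell$ the generic fiber of a finite flat commutative group scheme over $\Z_\ell$. Subquotients of flat modules are flat, also over unramified extensions of $\Z_\ell$. We need four known facts.
\begin{enumerate}
\item[(F1)] A flat module killed by $\ell$ has level at most $1/(\ell-1)$ at $\ell$ \cite{Fo}.
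\item[(F2)] Inertia acts on the simple subquotients of a flat module through products of distinct fundamental characters \cite{Ra}.
\item[(F3)] If the simple subquotients for inertia all have order $\ell$, then inertia acts by the cyclotomic character on a submodule and trivially on the quotient. This is the connected-\'etale sequence.
\item[(F4)] Over an unramified extension of $\Z_2$, an extension killed by $2$ of two simple local-local group schemes of order $4$ has level at most $\frac13$ \cite[Proposition 6.4]{Sch03}.
\end{enumerate}

Let $A$ have good reduction outside $p$, let $\ell\ne p$ and put $T=T_\ell(A)$. Let $R$ be the image of $\Z_\ell[G_\Q]$ in $\End(T)$. Galois acts on $\Rb=R/\ell R$ by left multiplication.

\begin{lemma}\label{order}
\begin{enumerate}
\item[(a)] The module $\Rb$ is flat, unramified outside $p\ell$, and of level at most $u(A)$ at $p$.
\item[(b)] If $\epsilon\in\Rb$ is a non-zero idempotent with $\epsilon\Rb(1-\epsilon)=0$, then $T$ has a non-zero torsion-free Galois quotient $T_\epsilon$ such that $\epsilon$ is the identity on $T_\epsilon/\ell T_\epsilon$.
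\item[(c)] Suppose that $A$ has the isogeny factors $A_f$ for $s$ distinct newforms $f$, and that $\dim\Rb\le4s$. Then $A$ is isogenous to a product of copies of these $A_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Fa}, $T\otimes\Q_\ell$ is semi-simple. Hence $R$ is a direct summand of a Galois stable lattice in a power of $T\otimes\Q_\ell$. So $\Rb$ embeds in $A'[\ell]$ for some $A'$ isogenous to a power of $A$. This gives (a).

For (b), lift $\epsilon$ to an idempotent $\tilde\epsilon\in R$. Nakayama's lemma gives $\tilde\epsilon R(1-\tilde\epsilon)=0$, and we take $T_\epsilon=T/(1-\tilde\epsilon)T$.

The rank of $R$ is the sum of the squares of the dimensions of the distinct constituents of $T\otimes\overline\Q_\ell$. In (c) the newforms already contribute $4s$, so there is no other constituent. Now apply the isogeny theorem \cite{Fa}.
\end{proof}

\section{Modular forms}\label{sec:forms}

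If a representation is symplectic up to an unramified twist and has level $u>0$, then the part on which $I^u$ acts non-trivially has even dimension. Its conductor exponent $c$ therefore satisfies
\begin{equation}\label{cond}
c\ge2(1+u),
\end{equation}
with equality in dimension $2$. Our labels agree with \cite[Table 1]{Ve}, except that $64B$ is not listed there.

For $p=2$ we need four newforms. The form $32A$ has $u=\frac32$. Its twist $64A$ by the character $\chi_8$ of $\Q(\sqrt2)$ has $u=2$. The group $(\Z[\sqrt{-2}]/2\sqrt{-2})^*$ is cyclic of order $4$, and its two faithful characters $\varepsilon$ are odd. The Hecke characters $(x)\mapsto x\varepsilon(x)$ give two conjugate newforms of conductor $64$, with $a_3=\pm2i$ and $u=2$. They define a surface $64B$.

For $p=3$ we need nine newforms. The form $27A$ has $u=\frac12$. The two newforms on $\Gamma_0(81)$ have $u=1$ and define a surface $81A$. Twisting these three by the two cubic characters of conductor $9$ gives six more forms, with nebentypus of conductor $9$ and $u=1$. They define the surface $81B$ and the fourfold $81C$.

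From here until Section \ref{sec:last} we assume GRH.

\section{Good reduction outside $2$}

In this section a Galois number field is \emph{admissible} if it is unramified outside $6$, of level at most $2$ at $2$, and of level at most $\frac12$ at $3$.

\subsection{The maximal admissible field}

Let $E=J_0(32)$ and $D=\Q(E[3])$. The curve $E$ has complex multiplication by $\Z[i]$ and is supersingular at $3$. So $D$ is semi-dihedral of degree $16$, has $e=8$ at $3$, and $\Gal(D/\Q(\zeta_3))$ is the quaternion group $Q_8$. By Lemmas \ref{totram} and \ref{loc}(c), the biquadratic quotient of $Q_8$ has the single break $1$ at $2$ and corresponds to $M$. The center has break $\frac32$.

Let $B$ be the compositum of $D$ and the $S_4$-field of Lemma \ref{cubic}. It has degree $192$, and $\Gal(B/k)=Q_8\times V$, where $V\simeq(\Z/2\Z)^2$ has break $\frac53$.

Let $H$ be the ray class field of conductor $8$ of $\Q(\zeta_3)$. It has degree $16$ and contains $\Q(\zeta_{24})$. Its last ramification group at $2$ is $Z=I^2\simeq U^2/U^3\simeq\F_4$. Conjugation by $\Gal(\Q(\zeta_3)/\Q)$ acts on $Z$ as Frobenius. Let $z\in Z$ be the non-trivial fixed element. It generates the commutator subgroup of $\Gal(H/\Q)$.

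With $\eta=1+\sqrt2$ we obtain three admissible fields. The middle columns give $\#I^t$ at $2$.
$$\begin{array}{l|c|cccc|c}
&\text{degree}&(0,1]&(1,\frac32]&(\frac32,\frac53]&(\frac53,2]&\int_0^2dt/\#I^t\\ \hline
F_0=DH&64&32&8&4&4&7/32\\
F'=B(\sqrt2,\sqrt[3]\eta)&1152&64&16&8&2&15/64\\
F=BH(\sqrt[3]\eta)&2304&128&32&16&4&15/128
\end{array}$$
At $3$ all three have tame index $8$. The units $4$ and $-\eta^4\equiv1-3\sqrt2\pmod 9$ are independent in $U^2/U^3$ of $\Q_3(\zeta_{24})$. So $F'$ and $F$ have wild inertia of order $9$ at $3$, with the single break $\frac12$. Put $G=\Gal(F/\Q)$ and $\Gamma=\Gal(F_0/\Q)$, and identify $Z$ with $\Gal(F_0/D)$. By Kronecker--Weber, the maximal abelian subfield of $F$ is $\Q(\zeta_{24})$.

\begin{proposition}\label{field2}
Every admissible field is contained in $F$.
\end{proposition}

\begin{proof}
We begin with two statements on extensions of prime power degree.

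\claim{1} An admissible $2$-extension of $k$ is contained in $BH$.

Such an extension is totally ramified at $2$, with residue field $\F_4$. So $\#I^2\le4$ by Lemma \ref{loc}(a). It suffices to show that $Q_8\times V$ has no central extension $\Pi$ by $\Z/2\Z$, unramified outside $6$, of level less than $2$. Over $k$ this level means that all breaks are less than $6$.

The $\{2,3\}$-units of $k$ modulo squares have dimension $5$, and $\sqrt2$ has level $2$. So $\Pi$ has Frattini quotient $\Lambda=\Lambda_0\times V$, where $\Lambda_0=Q_8/\pm1$. The factors have breaks $3$ and $5$ over $k$. The group $H^2(Q_8\times V,\F_2)$ is spanned by products of classes of degree one. Hence $\Pi$ maps onto a non-split central extension $\tilde\Lambda$ of $\Lambda$ by $\Z/2\Z$. Adding the class of $Q_8$ if necessary, we may assume that its commutator pairing $\kappa$ vanishes on $\Lambda_0$.

If $\kappa=0$, then $\tilde\Lambda$ has a character of order $4$. Its break is at least $6$ by Lemma \ref{loc}(d). So $\kappa\ne0$. Over the field $kM$, of absolute ramification index $12$, the group $V$ has break $\psi(5)=11$, and all breaks are less than $\psi(6)=15$.

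Suppose that $\kappa|_V\ne0$. Over a quadratic subextension of the $V$-extension there is then a character $\lambda$ such that $\lambda^{s-1}$ has break $11$, where $s$ has lower index $11$. So $\lambda$ has break at least $22$. Over $kM$ this gives $11+\frac{11}2>15$, which is impossible.

Suppose that $\kappa|_V=0$. Take a character $\lambda$ of the preimage of $V$ that is non-trivial on $\Z/2\Z$. For some $s\in\Lambda_0$ the character $\lambda^{s-1}$ has break $11$, so the break of $\lambda$ is at least $14$ and hence equals $14$. This contradicts Lemma \ref{loc}(c) if $\lambda$ has order $2$, and Lemma \ref{loc}(d) if it has order $4$.

\claim{2} An admissible $3$-extension of $\Q(\zeta_{24})$ is contained in $K=\Q(\zeta_{24},\sqrt[3]2,\sqrt[3]\eta)$.

The radicands of its cubic subextensions have valuation divisible by $3$ over $3$. They form a Galois stable subspace of the span of $2$, $\eta$, $\zeta_3$, $2+\sqrt3$, $5+2\sqrt6$. These five elements lie in distinct eigenspaces, and the last three give level $1$. So, after composing with $K$, the Frattini quotient corresponds to $K$. Hence the extension is totally ramified over $3$. Its only possible break over $\Q(\zeta_{24})$ is $1$, so it is elementary abelian. This proves the claim.

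\medskip
Now suppose that $L\supsetneq F$ is a minimal admissible field, and use the notation of Section \ref{sec:min}.

\claim{3} $N$ is not a $2$-group.

If $\Gal(F/BH)$ acts trivially on $N$, then $L$ descends to $BH$, contrary to Claim 1. In any case the action factors through the group $S_3\times S_3$ of $K'=k(\sqrt2,\sqrt[3]\eta)$. Since $\sqrt[3]\eta-1/\sqrt[3]\eta$ is a root of $x^3+3x-2$, the remaining modules are $W_{216}$ and $W_{108}\otimes W_{216}$. The first is excluded by Lemmas \ref{desc} and \ref{cubic}.

For the second, $L$ descends to an extension $L_1/K'$. By Lemma \ref{loc}(c), the breaks of $L_1/\Q$ at $2$ lie in $\frac13\Z$. Tame inertia centralizes $I^2$ and has no fixed vector in $N$. So $N\cap I^t=1$ for $t>\frac53$. Then $L_1F'$ has degree $18432$ and $\delta<2^{17/6}3^{13/9}<35.72$, a contradiction.

\claim{4} $N$ is not a $q$-group with $q$ odd.

If $q\ge5$, then $\delta_L<2^{3-15/128}3^{13/9}<36.1$ and $\#N\le9$. If $q=3$, then $\delta_L<2^{3-15/128}3^{3/2}<38.33$ and $\#N\le62$. So $N$ has dimension $1$, or $q=3$ and $N$ has dimension $2$ or $3$.

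In dimension $1$, the field $L$ descends to $K$. For $q=3$ this contradicts Claim 2. For $q\ge5$ it descends further to $\Q(\zeta_{24})$. This is impossible, because the residue fields over $6$ are $\F_4$ and $\F_9$.

In dimension $3$, the central subgroup $\Gal(F/F')$ of order $2$ acts by scalars of determinant $1$, hence trivially. So $L$ descends to $F'$. This gives degree $31104$ with $\delta<2^{3-15/64}3^{3/2}<35.72$, a contradiction.

In dimension $2$, the group $V$ acts trivially, because its three non-trivial characters are conjugate. So does the normal Sylow $3$-subgroup of $G/V$, and $N$ is a $\Gamma$-module. Suppose that $z$ acts as $-1$. Then $Z$ acts by two distinct characters, so $N$ is a sum of two quadratic characters over $\Q(\zeta_3)$. These are defined by subfields of $M(\sqrt2)$, which $z$ fixes. Therefore $z$ acts trivially, and $L$ descends to an extension $L_1/D(\sqrt2)$.

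Let $\tau$ generate tame inertia at $3$. Then $\tau^2$ generates the commutator subgroup of $\Gal(D(\sqrt2)/\Q)$, so it has no fixed vector in $N$. By Lemma \ref{loc}(b) and (c), the breaks of $L_1$ at $3$ lie in $\frac18\Z$ and differ from $\frac12$ and $\frac38$. So $L_1F'$ has degree $10368$ and $\delta<2^{3-15/64}3^{3/2-1/36}<34.7$, a contradiction.

\claim{5} $N$ is abelian.

Suppose not. From $\delta_L<8\cdot3^{3/2}<41.57$ we get $\#N<12400$. So $N$ is $L_2(q)$ with $q\le29$, or one of $A_7$, $L_3(3)$, $U_3(3)$, $M_{11}$, $A_5^2$. Let $P$ be the wild inertia group of $\Lb$ at $3$. Since $G$ has no quotient of order $3$, we have $P\subset N$. By Lemma \ref{loc}, either $\frac12$ is the only break of $P$, or the first ramification quotient has order at least $9$. In particular $P$ is not cyclic of order $9$.

\emph{Case $\#P\le3$.} The field $\Lb F_0$ has $\delta<8\cdot3^{4/3}<34.7$. So $64\cdot\#N<9900$ and $N=A_5$. If $P\ne1$, the tame index of $\Lb$ at $3$ divides $2$. The $2$-subgroups of $S_5$ have order at most $8$. So in fact $\delta<2^{3-7/256}3^{31/24}<32.5$, while the degree is at least $3840$. This is impossible.

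\emph{Case $P$ abelian of order $27$.} Then $N=L_2(27)$, whose Sylow $2$-subgroup has order $4$. So $\delta_L<2^{3-15/512}3^{3/2}<41.3$, while $[L:\Q]>2\cdot10^7$.

\emph{The other cases.} If $P$ is non-abelian of order $27$, its first break is at most $\frac14$ and $\#I^t\le3$ for $t>\frac14$. In this case, and also if $\#P=9$, the field $\Lb F_0$ has $\delta<8\cdot3^{13/9}<39.11$. So $\#N<5300$. Hence $\#P=9$ and $N$ is $A_5^2$, $A_7$ or $A_6$.

For the first two groups the tame index of $\Lb$ at $3$ divides $4$. For $A_5^2$, the field $\Lb F_0$ has degree at least $230400$ and $\delta<8\cdot3^{103/72}<38.73$. For $A_7$, it has degree at least $161280$ and $\delta<2^{3-7/512}3^{103/72}<38.33$. Both are impossible.

Let $N=A_6$, and let $P_2$ be the wild inertia group of $\Lb$ at $2$. We show that $\int_1^2dt/\#I^t\ge\frac14$. If tame inertia acts non-trivially on $P_2$, then the inertia group is $A_4$ or $A_4\times C_2$. So $\#I^t\le8$ for all $t>0$, and $\#I^t\le2$ for $t>\frac53$, which suffices.

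Otherwise let $\Phi$ be the Frattini subgroup of $P_2$. By Lemma \ref{loc}(c), for $t>1$ we have $I^t\subset\Phi I^2$, and $[\Phi I^2:\Phi]\le2$. The Sylow $2$-subgroup $C_8\rtimes\Aut(C_8)$ of $\Aut(A_6)$ has Frattini subgroup $C_4$, and its cyclic subgroups of order $8$ are self-centralizing. If $\#\Phi=4$, then $P_2$ contains such a subgroup, so $I^2\subset\Phi$ by Lemma \ref{loc}(a). Thus $\#I^t\le4$ for $t>1$ in every case.

At $3$ the group $P$ is self-centralizing in $\Aut(A_6)$. So either $\Lb$ has level at most $\frac14$, or it has break $\frac12$ and tame index $2$. Hence $\Lb M$ has $\delta<2^{11/4}3^{17/12}<31.9$ and degree at least $2880$. This contradiction proves Claim 5.

Claims 3, 4 and 5 leave no possibility for $N$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for $p=2$}

\begin{proof}
Replace $A$ by its product with $J_0(32)$, $64A$ and $64B$, and take $\ell=3$. By Lemma \ref{order}, (F1) and Proposition \ref{field2}, the algebra $\Rb$ is a quotient of $\F_3[G]$. We must show that $\dim\Rb\le16$.

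The inertia group at $3$ is $C\rtimes\langle\tau\rangle$, where $C$ is a Sylow $3$-subgroup of $G$ and $\tau$ has order $8$ and inverts $C$. By (F2) there is a primitive eighth root of unity $\zeta$ such that
\begin{equation}\label{eig}
\text{the eigenvalues of $\tau$ on $\Rb$ lie in }\{1,-1,\zeta,\zeta^3\}.
\end{equation}
For $\sigma\in C$ the element $x_\sigma=\sigma-\sigma^{-1}$ anticommutes with $\tau$. So it kills the eigenspaces for $\zeta$ and $\zeta^3$. By (F3), applied to the sum of the other two eigenspaces, it also kills the eigenspace for $-1$. Hence $x_\sigma^2=0$.

Some $\sigma$ permutes the non-trivial characters of $V$ cyclically. The part of $\Rb$ on which $V$ acts non-trivially is free over $\F_3[\langle\sigma\rangle]$, so it is zero. Thus the action factors through $G/V=C\rtimes\Gamma$, and we may take $\tau\in\Gamma$.

Let $\Delta$ be the normal closure of $\tau$ in $\Gamma$, and let $\epsilon\in\Rb$ be the average over $\Delta$. The group $C$ has two generators $\sigma$ for which $x_\sigma$ is an eigenvector of $\Gamma$. The kernel of such an $x_\sigma$ is $\Gamma$-stable, and $\tau$ is trivial on the quotient. So $x_\sigma(1-\epsilon)=0$, and therefore $\epsilon\Rb(1-\epsilon)=0$.

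If $\epsilon\ne0$, then $T_\epsilon$ is unramified at $3$ by (F3). Its determinant then has finite order, which contradicts Weil's theorem on the eigenvalues of Frobenius. So $\epsilon=0$, and $\Rb$ is a quotient of the semi-simple algebra $\F_3[\Gamma]$. It has no character with $\tau=1$. Its simple modules are the constituents of $A[3]$, so by Cartier duality it has no character with $\tau=-1$ either.

It remains to count the irreducible $\overline\F_3$-representations of $\Gamma$ of degree at least $2$ that satisfy \eqref{eig}. On each of them $\tau^2=1$ or $\tau^4=-1$.

Those with $\tau^2=1$ factor through $\Gal(H/\Q)$. There are two, both of degree $2$. Let $\pi$ be one of them. It is induced from $\Q(\zeta_3)$, so $\tau$ has eigenvalues $1$ and $-1$. It is irreducible over $\Q(i)$, since $Z$ is a non-central subgroup of $\Gal(H/\Q(i))$.

The squares of the degrees of those with $\tau^4=-1$ add up to $32$. They include the four twists of $E[3]$ by $1,\chi_8,\omega,\omega\chi_8$, where $\omega$ is the cyclotomic character. They also include $E[3]\otimes\pi$, which is irreducible by Mackey's criterion over $\Q(i)$. So there are no others. Of these five, only $E[3]$ and $E[3]\otimes\chi_8$ satisfy \eqref{eig}. Hence $\dim\Rb\le16$.
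\end{proof}

\section{Good reduction outside $3$}

In this section a Galois number field is \emph{admissible} if it is unramified outside $6$, of level at most $1$ at $2$, and of level less than $\frac76$ at $3$.

\subsection{The maximal admissible field}\label{sec:field3}

For $n=5,7,9$, let $K_n$ be obtained from $\Q(\zeta_n)$ by adjoining the square roots of all units of $\Z[\zeta_n,1/n]$. The degrees are $32,96,96$, and the level at $2$ is $1$. The field $K_9$ is the compositum of $M$ and an $A_4$-field containing $\Q(\zeta_9)^+$. Put
$$K=\Q\Bigl(\zeta_{36},\sqrt[3]2,\sqrt[3]{2+\sqrt3}\Bigr),\qquad F=KK_9,\qquad G=\Gal(F/\Q).$$
Then $\#G=864$ and $O=\Gal(F/K)\simeq(\Z/2\Z)^3$. We have $\Gal(K/\Q)=C_3\times S_3\times S_3$, where the last two factors belong to the cubic fields of discriminants $-108$ and $-324$. At $2$ the wild inertia group of $F$ has order $16$ and the single break $1$. At $3$ we have $\#I^t=27$ on $(0,\frac12]$ and $\#I^t=9$ on $(\frac12,1]$, by Kummer theory over $\Q(\zeta_{12})$.

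We also need a field that just fails to be admissible. Let $\fp=(1-\zeta_9)$. Complex conjugation acts on $U^j/U^{j+1}$ at $\fp$ by $(-1)^j$, so the minus part of $U^1/U^4$ is $\mu_9$. Hence the $3$-part of the ray class group of $\Q(\zeta_9)$ modulo $2\fp^4$ has minus part $(\mu_9\times\mu_9)/\mu_9$. The class field $F^*$ of this $3$-part has degree at least $54$ over $\Q$. It is tame at $2$ and has level $\varphi(3)=\frac76$ at $3$.

\begin{proposition}\label{field3}
Every admissible field is contained in $F$.
\end{proposition}

\begin{proof}
Suppose that $L\supsetneq F$ is a minimal admissible field, and let $N=\Gal(L/F)$.

\claim{1} An admissible $2$-extension of $\Q(\zeta_9)$ lies in $K_9$, and an admissible $3$-extension of $\Q(\zeta_{12})$ lies in $K$.

Both kinds of extension are totally ramified, by Lemma \ref{totram}. The first has the single break $1$. So it is elementary abelian, with radicands of even valuation at $2$.

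The $\{2,3\}$-units of $\Q(\zeta_{12})$ modulo cubes are spanned by $2$, $\zeta_3$, $2+\sqrt3$ and $3$, and the last gives level $\frac32$. So a $3$-extension strictly containing $K$ has Frattini quotient $(\Z/3\Z)^3$, with breaks $1,2,2$ over $\Q(\zeta_{12})$. All its breaks are less than $\frac73$. Pass to a quotient of order $81$.

If this quotient is abelian, it has a character of order $9$, with break at least $3$. Otherwise its quotient by the center is $(\Z/3\Z)^2$, with breaks $c\le2$ and $2$. Over a cubic subextension of break $c$ there is a character $\lambda$ such that $\lambda^{s-1}$ has break $\psi(2)$. By Lemma \ref{loc}(d) we obtain a break of at least $\varphi(\psi(2)+c)=2+\frac c3\ge\frac73$. Both cases are impossible.

\claim{2} $N$ is not abelian.

Suppose that $N$ is a $q$-group. If $q\ge5$, then $\delta_L<2^{31/16}3^{52/27}<31.9$, so $\#N\le3$, which is absurd.

If $q=2$, then $\delta_L<4\cdot3^{52/27}<34.2$ and $\#N\le8$. The action factors through $\Gal(K/\Q)$. So $N$ is $W_{108}$ or $W_{324}$, or else $\Gal(F/K_9)$ acts trivially. By Lemma \ref{desc}, this contradicts Lemma \ref{cubic} or Claim 1.

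Let $q=3$. By Claim 1 the group $O$ acts non-trivially. The module $N$ is a representation of $\Gal(K_9/\Q)=\Gal(M/\Q)\times A_4$ of degree $2$, $3$ or $6$. So $L$ descends to a field with ramification index $4$, $6$ or $12$ at $3$, respectively. Breaks over that field are integers. Hence the level of $L$ at $3$ is at most $1$, $1$ or $\frac{13}{12}$.

In degree $6$ we get $\delta_L<2^{31/16}3^{25/12}<38.33$ and $[L:\Q]=629856$. In degree $3$ we get $\delta_L<2^{31/16}3^2<34.7$ and $[L:\Q]=23328$. In degree $2$ we get $\delta_L<2^{31/16}3^{2-2/243}<34.2$ and $[L:\Q]=7776$. All three are impossible.

\claim{3} $N$ is not $L_2(3^j)$ with $j=3,4,5$.

Let $P_2$ be the wild inertia group of $\Lb$ at $2$. Its intersection with $\mathrm{PGL}_2(\F_{3^j})$ is cyclic or dihedral. If tame inertia centralizes $P_2$, then $1$ is the only break and $P_2$ is elementary abelian. Otherwise the intersection has a non-trivial automorphism of odd order. In both cases the intersection has order at most $4$.

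Since $G$ has no cyclic quotient of order $4$, we get $\#P_2\le4$ for $j=3,5$ and $\#P_2\le8$ for $j=4$. Accordingly $\Lb F^*$ has $\delta<2^{7/4}3^{13/6}<38.33$ or $\delta<2^{15/8}3^{13/6}<41.3$. Its degree is at least $54\cdot9828$ in the first case and $54\cdot265680>1.43\cdot10^7$ in the second. This proves the claim.

\medskip
Let $u$ be the level of $\Lb$ at $3$ and let $P$ be its wild inertia group there. If $u\le1$, then $\delta_L<36$ and $\#N<27$. So $1<u<\frac76$. The field $LF^*$ has degree at least $3\cdot864\cdot\#N$ and $\delta<43.24$. Together with $\delta_L<4\cdot3^{1+u}$, this gives
\begin{equation}\label{sizes}
\#N<2.9\cdot10^7;\qquad\#N<1.7\cdot10^6\ \text{ if }u\le\tfrac{15}{13};\qquad\#N<16500\ \text{ if }u\le\tfrac98.
\end{equation}
Apart from the groups $L_2(q)$, the possible $N$ for which $3^4$ divides $\#\Aut(N)$ are as follows \cite{At}.
$$\begin{array}{c|l}
\text{$3$-part of }\#\Aut(N)&N\\ \hline
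3^4&U_4(2),\ S_6(2),\ A_9,\ A_{10},\ A_{11},\ A_5^3,\ L_2(7)^3,\ A_6^2,\ A_7^2,\ L_2(17)^2,\ L_2(19)^2\\
3^5&U_5(2),\ A_5^4\\
3^6&U_4(3),\ G_2(3),\ U_3(8),\ L_4(3),\ L_2(8)^2
\end{array}$$
For the groups $L_2(q)$ left by Claim 3, the Sylow $3$-subgroups of $\Aut(N)$ have rank at most $2$ and order at most $3^4$.

Write the denominator of $u$ as $d=3^am$, and let $r$ be as in Lemma \ref{loc}(b). Then $d\ge7$ and $3^{2a+r}\le\#P\le3^6$.

\claim{4} $m$ is a power of $2$.

Suppose that a prime $s\ge5$ divides $m$. Then $s=13,5,11$ or $7$, and an element of order $s$ acts non-trivially on the elementary abelian group $I^u$, which has rank at least $3,4,5$ or $6$ respectively.

The groups $N$ of order divisible by $13$ for which $\Aut(N)$ has $3$-rank at least $3$ are $G_2(3)$ and $L_4(3)$. So in every case $N$ is in the table. It is not a proper power, because there an element of order $s$ preserves the factors, whose $3$-subgroups have order at most $9$. The $3$-rank excludes $U_4(2)$, $S_6(2)$, $U_3(8)$ and the alternating groups, and leaves only $s=5$ for $U_5(2)$. For $U_4(3)$, $G_2(3)$ and $L_4(3)$ the element lies in a parabolic subgroup, by the Borel--Tits theorem. So $(N,s)$ is $(L_4(3),13)$, $(U_4(3),5)$ or $(U_5(2),5)$.

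In the first case $r=3$, because the Sylow $3$-subgroup is non-abelian. So $d\mid78$. In the other two cases $r=4$ and $\Aut(N)$ has no element of order $40$, so $d\mid60$. Thus $u\le\frac{15}{13}$, while $\#N>3\cdot10^6$. This contradicts \eqref{sizes}.

\medskip
By Claim 4, $d$ divides $72$ or $48$. So $u\le\frac{83}{72}<\frac{15}{13}$ and $\#N<1.7\cdot10^6$. If $\#P\le3^5$, then $d$ divides $16$, $18$ or $24$. If $\#P=3^6$, then $N=L_2(8)^2$. Its automorphism group acts faithfully on $18$ points, so $d\le18$ by integrality of Swan conductors. In both cases $u\le\frac98$.

Now $\#N<16500$, and hence $\#P\le27$. This forces $d=8$ and $u=\frac98$. Then $I^u\simeq\F_9$ is central of index at most $3$ in $P$. So $P$ is abelian, and the action of tame inertia splits off $I^u$ as a direct factor. Thus $\frac98$ is the first break of a quotient of the inertia group, contrary to Lemma \ref{loc}(c).
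\end{proof}

\subsection{Proof of Theorem \ref{main} for $p=3$}

\begin{proof}
Replace $A$ by its product with $J_0(27)$, $81A$, $81B$ and $81C$, and take $\ell=2$. By Lemma \ref{order}, (F1) and Proposition \ref{field3}, the algebra $\Rb$ is a quotient of $\F_2[G]$. We must show that $\dim\Rb\le36$.

Write $\Gal(F/K_9)=C\times C'$, where $C$ fixes $\sqrt[3]{2+\sqrt3}$ and $C'$ fixes $\sqrt[3]2$. The averages $\epsilon,\epsilon'$ over these normal subgroups are central idempotents. The inertia group at $2$ is $C\times P$, where $P=I^1\simeq(\Z/2\Z)^4$ contains $O$. Fix $s\in P\setminus O$. It moves $i$, and so inverts $C'$.

The simple subquotients of $(1-\epsilon)\Rb$ for inertia are local-local of order $4$. If $P$ acted non-trivially on this $\F_4[P]$-module, it would do so on a subquotient of length two, contrary to (F4). So $P$ acts trivially, and so does $C'=[s,C']$. The action factors through a group of order $18$, and $\dim(1-\epsilon)\Rb\le12$.

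On $\epsilon\Rb$ we have $(s-1)(t-1)=0$ for $t\in O$, by (F3). So $s$ acts trivially on the $C'$-stable space $(t-1)\epsilon(1-\epsilon')\Rb$. Then $C'$ acts trivially on it too, and the space is zero. Thus the action on $\epsilon(1-\epsilon')\Rb$ factors through $G/OC$, of order $36$. Hence $\dim\epsilon(1-\epsilon')\Rb\le24$.

Suppose that $\epsilon\epsilon'\ne0$ in $\Rb$. The absolute Galois group of $\Q(\zeta_9)$ acts on $T_{\epsilon\epsilon'}\oplus\Z_2(1)$ through a pro-$2$ group. By Lemma \ref{totram}, this group equals its inertia subgroup at $2$. By (F3), every element $g$ of it satisfies $(g-\chi(g))(g-1)=0$ on $T_{\epsilon\epsilon'}$, where $\chi$ is the cyclotomic character. For a Frobenius element this contradicts Weil's theorem. So $\dim\Rb\le12+24$.
\end{proof}

\section{Good reduction outside $5$ or $7$}

\begin{proposition}\label{field57}
Let $p=5$ or $7$. Let $L$ be a Galois number field unramified outside $2p$, of level at most $1$ at $2$ and of level $u<1/(p-1)$ at $p$. Then $L$ is tame at $p$.
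\end{proposition}

\begin{proof}
We may assume that $L$ contains $K_p$, which has $e=2(p-1)$ at $p$. Suppose that the wild inertia group $P$ at $p$ is non-trivial. The first break has denominator prime to $p$ and greater than $p-1$. By Lemma \ref{loc}(b), the first ramification quotient has order at least $p^2$.

The field $\Q(\zeta_p,\sqrt[p]2)$ is tame at $2$. It has level $1/(p-1)$ at $p$, because $2^{p-1}\not\equiv1\pmod{p^2}$. So $L(\sqrt[p]2)$ has degree $p[L:\Q]$ and $\delta<4p^{p/(p-1)}$. For $p=5$ this gives degree at least $32\cdot25\cdot5=4000$ with $\delta<30$, a contradiction.

For $p=7$ we get $\delta<38.73$, so $96\cdot7\cdot\#P<216000$ and $\#P=49$. The only break $u$ has denominator dividing $48$ and numerator prime to $7$. So $u\le\frac18$ and $\delta_L<35.72$. Therefore $[L:K_7]=49j$ with $j\le3$.

The wild inertia group of $K_7$ at $2$ has order at most $8$, so that of $L$ has order at most $16$. Hence $\delta_L<2^{31/16}7^{9/8}<34.2$ and $j=1$. Now the tame index at $7$ is $12$, so $u=\frac1{12}$. Then $\delta_L<2^{15/8}7^{13/12}<31.9$, while $[L:\Q]=4704$. This is impossible.
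\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $p=5,7$]
By (F1) and Proposition \ref{field57}, the field $\Q(A[2])$ is tame at $p$. The kernel of $\Aut(T_2(A))\to\Aut(A[2])$ is a pro-$2$ group, so $u(A)=0$. The results of Schoof and Verhoek quoted in the introduction now apply.
\end{proof}

\section{Optimality and conductors}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{sharp}]
The $\ell$-adic constituents of a modular variety have dimension $2$. By integrality of Swan conductors, its level lies in $\frac12\Z$. So for odd $p$ it suffices to attain the stated levels.

For $p=5,7$, the Jacobian of $y^2+y=x^p$ has good reduction outside $p$. Its $2$-torsion field is $\Q(\zeta_p,\sqrt[p]2)$, so its level is $1/(p-1)$.

For $p=3$, let $\vartheta:(\Z[\zeta_9]/\fp^4)^*\to\mu_9$ be the projection onto the minus part found in Section \ref{sec:field3}. Let $\nu$ be the quadratic character modulo $\fp$, and let $\sigma_j(\zeta_9)=\zeta_9^j$. The map
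$$x\longmapsto x\,\sigma_2(x)\,\sigma_4(x)\,\nu(x)\,\vartheta(x)^{-7}$$
is trivial on $\zeta_9$ and on real units. So it defines a Hecke character of $\Q(\zeta_9)$ of conductor $\fp^4$, with values in $\Q(\zeta_9)$, whose infinity type is a CM type. By Casselman's theorem \cite[Theorem 6]{Sh}, it is the character of an abelian threefold with complex multiplication over $\Q(\zeta_9)$. The Weil restriction to $\Q$ has good reduction outside $3$ and level $\varphi(3)=\frac76$.

For $p=2$, let $E'$ be an elliptic curve of conductor $128$. It has no complex multiplication. Let $\pi$ be the irreducible rational representation induced from the quadratic character of $\Q(\sqrt{1+i})/\Q(i)$. The surface $E'\otimes\pi$ has good reduction outside $2$. Its Tate module is absolutely irreducible, so it is not modular.

Both $E'$ and $\pi$ have level $\frac52$. As the denominator is even, wild inertia acts irreducibly on both, and $I^{5/2}$ acts through $\pm1$. So in the compositum of $\Q(E'[3])$ and the field of $\pi$, the group $I^{5/2}$ is central in the decomposition group. A Frobenius element acts on $\mathfrak m^i/\mathfrak m^{i+1}$ by a map $x\mapsto cx^2$, which has at most two fixed points. By Lemma \ref{loc}(a), the group $I^{5/2}$ has order $2$, and so acts trivially on the tensor product. The last break of the surface has multiplicity $2$ or $4$, so it lies in $\frac14\Z$. It is therefore at most $\frac94$.
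\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
The varieties $64A$ and $64B$ have level exactly $2$, and $81A$, $81B$, $81C$ have level exactly $1$. With Theorem \ref{main} this gives Corollary \ref{cor1}.

If the conductor of $A$ divides $64$ or $81$, then \eqref{cond} gives $u(A)\le2$ or $u(A)\le1$ respectively. So Theorem \ref{main} applies. The conductor is multiplicative in products, and the conductors of $64B$, $81A$, $81B$, $81C$ are at least $64^2$. Only the three elliptic curves remain.
\end{proof}

\end{document}
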